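\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hm}{\mathcal H^m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\mathsf b}
\newcommand{\ttt}{\mathsf t}
\newcommand{\hh}{\mathsf h}
\newcommand{\ff}{\mathsf f}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
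\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\tr}{tr}

\title[Maz'ya's inequalities for currents]
{Maz'ya's $\Phi$-Inequalities for Currents:\\
Flat Testing and Quantitative Rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the theory of Maz'ya's $\Phi$-inequalities from point singularities
to singularities of every dimension. The mass and the critical Besov norm of a
closed $m$-current in $\R^d$ control its potential of order $\alpha$ only in
weak $L^p$, where $p=(d-m)/(d-m-\alpha)$. We prove that they bound the integral
of a $p$-homogeneous function $\Phi$ of the potential if and only if $\Phi$
passes a test on $m$-planes. The function $\Phi$ is assumed to be $C^{1,1}$ near
the potentials of planes, and no smaller H\"older exponent suffices.
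Applications include exact criteria for Hodge systems, for vortex filaments, and
for fractional gradients of bounded $BV$ maps. The proof rests on a square
function estimate for the distance from an arbitrary closed current to flat
currents, with no assumption of integrality or lower density.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background and the flat obstruction}

Let $K$ be a kernel on $\R^d$, homogeneous of degree $\alpha-d$. The potential
of a point mass misses $L^{d/(d-\alpha)}$ by a logarithm, and the theory of
limiting $L^1$ inequalities offers two remedies. The first restricts the source.
Closed forms of degree less than $d$ cannot concentrate at a point, and their
potentials obey the strong estimate \cite{BB,VS,StHLS}. The second changes the
functional. Maz'ya \cite{Mazya} asked which homogeneous functions $\Phi$ satisfy
\begin{equation}\label{eq:mazya}
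 \left|\int_{\R^d}\Phi(\nabla u)\dd x\right|\le C\|\Delta u\|_1^{d/(d-1)},
\end{equation}
and Stolyarov \cite{StPhi} proved that testing on a point mass decides the
question. Long and Zou \cite{LZ} established the corresponding test for
anisotropic kernels, vector sources and measurable targets.

The first remedy moves the obstruction to a higher dimension. A closed
$m$-current can concentrate on an $m$-plane. Put
\begin{equation}\label{eq:exponents}
 1\le m\le d-1,\qquad k=d-m,\qquad 0<\alpha<k,\qquad s=k-\alpha,\qquad p=k/s.
\end{equation}
The potential $K*P$ of a plane $P$ is homogeneous of degree $-s$ in the $k$
normal variables, so that in normal polar coordinates
\[
 \Phi\bigl(K*P(r\theta)\bigr)\,r^{k-1}\dd r
 =\Phi\bigl(K*P(\theta)\bigr)\frac{\dd r}{r}
\]
for every positively $p$-homogeneous $\Phi$. This is the logarithm in the
kinetic energy of a vortex filament, in the elastic energy of a dislocation, and
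in the failure of the embedding $BV\cap L^\infty\subset W^{1/p,p}$.

We answer Maz'ya's question for these singularities, in every dimension and
codimension. The new difficulty is geometric. A point has no shape, whereas a
current of finite mass may bend and branch at all scales, and the sum over
scales of its deviations from planes is not controlled.

\subsection{Hodge systems and maps of bounded variation}

For a vector-valued measure $T$ on $\R^d$ define
\begin{equation}\label{eq:besov}
 [T]:=\sup r^{-m}\bigl|\bigl\langle T,g\bigl((\cdot-x)/r\bigr)\bigr\rangle\bigr|,
\end{equation}
the supremum being over $x\in\R^d$, $r>0$, and $g$ supported in the unit ball
with $\|g\|_{C^{d+1}}\le1$. This is a norm for $\dot B^{-k}_{\infty,\infty}$. It
is at most the Morrey norm $\sup r^{-m}|T|(B(x,r))$. For $m=0$ it is at most
$\|T\|_1$, so the right-hand side $\|T\|_1[T]^{p-1}$ used below is the
counterpart of the one in \eqref{eq:mazya}.

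Inequality \eqref{eq:mazya} concerns the Hodge system $dv=\omega$, $d^*v=0$ in
the top degree $k=d$. Our first result treats the intermediate degrees.

\begin{theorem}\label{thm:hodge}
Let $2\le k\le d-1$ and $p=k/(k-1)$. Let $\Phi:\Lambda^{k-1}\R^d\to\R$ be
positively $p$-homogeneous and $C^{1,1}$ on the unit sphere. The following are
equivalent.
\begin{enumerate}
\item There is $C<\infty$ such that, for every closed $k$-form
$\omega\in C_c^\infty$, the decaying solution of $dv=\omega$, $d^*v=0$ satisfies
\[
 \int_{\R^d}\Phi(v)\dd x\le C\|\omega\|_1[\omega]^{p-1}.
\]
\item For every unit simple $k$-vector $\zeta$, with span $V$,
\[
 \int_{\mathbb S^{d-1}\cap V}\Phi(\iota_\theta\zeta)\dd\mathcal H^{k-1}(\theta)\le0.
\]
\end{enumerate}
\end{theorem}

For $d=3$ and $k=2$, the field $v$ is the velocity with vorticity $\omega$, and
(ii) concerns the integrals of $\Phi$ over great circles. Apply the theorem to
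$\pm\Phi$ and recall that the kernel of the Funk transform consists of the odd
functions. Thus \emph{the bound $|\int\Phi(v)|\le C\|\omega\|_1[\omega]$ holds
if and only if $\Phi$ is odd}.

In codimension one we use the fractional gradient $D^su=I_{1-s}Du$, where
$I_\alpha$ is the Riesz potential.

\begin{theorem}\label{thm:bv}
Let $d\ge2$ and $1<p<\infty$. Let $\Phi:\R^{N\times d}\to\R$ be positively
$p$-homogeneous and $C^{1,1}$ on the unit sphere. The inequality
\[
 \int_{\R^d}\Phi(D^{1/p}u)\dd x\le C\|Du\|_1\|u\|_{\mathrm{BMO}}^{p-1}
 \qquad\bigl(u\in C_c^\infty(\R^d;\R^N)\bigr)
\]
holds with some $C<\infty$ if and only if $\Phi\le0$ on matrices of rank one.
\end{theorem}

For example, if $u\in BV\cap L^\infty$ has compact support, then the second
singular value of $D^{1/2}u$ lies in $L^2$, although the first need not
(Corollary~\ref{cor:rough}).

\subsection{The general framework: closed currents and flat testing}

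Assume \eqref{eq:exponents}, fix $N\ge1$, and give
$W=\R^N\otimes\Lambda^m\R^d$ its Euclidean structure. We identify vectors and
covectors. The exterior product $z\wedge{}$ and its adjoint $\iota_z$ act on the
second factor, and $dg=\sum_ie_i\wedge\partial_ig$. A $W$-valued measure $T$ is
a \emph{closed current} if $\langle T,d\sigma\rangle=0$ for all test forms
$\sigma$. A \emph{flat} is a current
\[
 P=A\,\Hm|_\Pi,\qquad A=b\otimes\xi,
\]
where $b\in\R^N\setminus\{0\}$, $\Pi$ is an affine $m$-plane, and $\xi$ is a
unit simple $m$-vector spanning the direction $L$ of $\Pi$. We write $P_A$ when
$\Pi=L$.

Let $K:\R^d\setminus\{0\}\to\mathcal L(W,\R^\ell)$ be smooth and homogeneous of
degree $\alpha-d=-m-s$. Let $\Phi:\R^\ell\to\R$ be locally Lipschitz and
positively $p$-homogeneous, and suppose that
\begin{equation}\label{eq:R}
 \Phi\text{ is $C^{1,1}$ near $K*P(x)$ for every flat $P$ and every }x\notin\Pi.
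\end{equation}
If $\Phi$ is $C^{1,1}$ on the sphere, then \eqref{eq:R} holds whenever $p\ge2$.
It holds for all $p$ when the potentials of flats have no zeros. Define the
\emph{flat response}
\[
 \psi(A):=\int_{\mathbb S^{d-1}\cap L^\perp}\Phi\bigl(K*P_A(\theta)\bigr)
 \dd\mathcal H^{k-1}(\theta).
\]
For $T\in C_c^\infty$ we have $K*T\in L^p$, because $(m+s)p>d$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:exponents} and \eqref{eq:R}. There is $C<\infty$ such that
\begin{equation}\label{eq:main}
 \int_{\R^d}\Phi(K*T)\dd x\le C\|T\|_1[T]^{p-1}
 \qquad\text{for all closed }T\in C_c^\infty(\R^d;W)
\end{equation}
if and only if $\psi(A)\le0$ for every flat $P_A$. In particular, the same bound
holds for the modulus of the integral if and only if $\psi\equiv0$.
\end{theorem}

For point singularities, Lipschitz continuity of $\Phi$ is enough
\cite{StPhi,LZ}. Here the theorem becomes false if $C^{1,1}$ is replaced in
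\eqref{eq:R} by $C^{1,\delta}$ with $\delta<1$ and $p\ge2$. For $p<2$ it becomes
false if \eqref{eq:R} is waived at the value zero
(Proposition~\ref{prop:sharp}).

The geometric ingredient has independent interest. Define
\[
 \mathfrak a_T(x,r):=\inf_P\sup_g\,
 r^{-m}\bigl|\bigl\langle T-P,g\bigl((\cdot-x)/r\bigr)\bigr\rangle\bigr|,
\]
where $P$ is a flat or zero, and $g$ is supported in the unit ball with
$\|g\|_{C^{d+4}}\le1$.

\begin{theorem}\label{thm:square}
Every compactly supported closed current $T$ of finite mass satisfies
\[
 \int_0^\infty\!\!\int_{\R^d}\mathfrak a_T(x,r)^2\,\frac{\dd x\dd r}{r^{k+1}}
 \le C(d,N)\,[T]\,|T|(\R^d).
\]
\end{theorem}

\subsection{Strategy of the proof and organization}

We write $\int\Phi(K*T)$ as a sum over dyadic scales of local functionals, each
of which has integral zero on flats. Only the \emph{squares} of the distances
to flats are summable, so a Lipschitz comparison with flats is insufficient.

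Section~\ref{sec:paths} represents $T$ by a finite measure on paths through the
scales. Growth of the averaged mass pays for the squared oscillation of the
direction of $T$. In Section~\ref{sec:flatness}, a monotonicity formula converts
this into summability of the squared heights, and Theorem~\ref{thm:square}
follows. Section~\ref{sec:variation} deals with the first variation of a local
functional at a flat. It does not vanish. However, modulo exact forms and
quadratic errors it has vanishing moments, and we transfer it to coarser and
coarser scales at a summable cost. Section~\ref{sec:proof} proves
Theorems~\ref{thm:hodge}--\ref{thm:main}, and Section~\ref{sec:sharp} contains
the counterexamples.

\subsection{Relation to earlier work}

The $\Phi$-inequalities of \cite{StPhi,LZcum,LZ} concern unconstrained sources,
that is, $m=0$. They allow rougher kernels and nonlinearities than we do, and
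\cite{LZ} also allows spatial dependence and anisotropic dilations, which we do
not consider. We take the telescoping of truncated kernels from \cite{StPhi},
and the comparison along nested neighborhoods of a source point from \cite{LZ}.
The use of increments of the $L^1$ norm to control direction comes from Ayoush,
Stolyarov and Wojciechowski \cite{ASW} and from \cite{StHLS,StAniso}. We know of
no earlier treatment of Maz'ya's question for $m\ge1$.

The weak $L^p$ bound behind \eqref{eq:main} follows from the argument of Adams
\cite{Adams}. Theorem~\ref{thm:bv} lies at an endpoint excluded from the
interpolation inequalities of Cohen, Dahmen, Daubechies and DeVore \cite{CDDD};
see Brezis and Mironescu \cite{BM} for the failure of the unsigned estimate. The
flat response is analogous to the line tension of a dislocation, which Conti,
Garroni and Ortiz \cite{CGO} derived to leading logarithmic order for dilute
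configurations.

Square functions measuring flatness originate with Jones \cite{Jones} and David
and Semmes \cite{DS}, and $\mathfrak a_T$ is modeled on Tolsa's coefficients
\cite{Tolsa}. David, Engelstein and Mayboroda \cite{DEM} use those coefficients
to bound nonnegative expressions in potentials that vanish pointwise for planes.
They assume that the source is a uniformly rectifiable measure. Young
\cite{Young} decomposes cellular cycles with finite coefficients into cycles
with uniformly rectifiable supports. Our currents may be diffuse and may cancel
at any scale, and our integrands cancel only on average. Identity
\eqref{eq:monotone} is the computation behind the monotonicity formula for
calibrated currents \cite{HL}, used with a form that changes from scale to
scale.

\section{Mass paths and the tilt of a current}\label{sec:paths}

In Sections~\ref{sec:paths}--\ref{sec:variation}, the current
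$T\in C_c^\infty(\R^d;W)$ is closed and nonzero. Implicit constants never depend
on $T$. Since $d(\iota_z\tau)=m\tau$ for constant $\tau\in W$, we have
$\int T=0$.

\subsection{Test forms and blow-ups}

Fix $\gamma=\frac12\min(1,s)$; for Theorem~\ref{thm:square} take
$\gamma=\frac12$. Put $\jap z=(1+|z|^2)^{1/2}$, $w(z)=\jap z^{-m-\gamma}$, and
\[
 |g|_{M,a}:=\max_{i\le M}\sup_z\jap z^{m+\gamma+a+i}|\nabla^ig(z)|,
 \qquad |g|_M:=|g|_{M,0}.
\]
Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,\frac12]$ and
$\eta=0$ on $[1,\infty)$. The blow-up of a measure $S$ at the point $x$ and the
level $n\in\Z$ is given by
\[
 \langle S^{x,n},g\rangle:=2^{nm}\bigl\langle S,g\bigl(2^n(\cdot-x)\bigr)\bigr\rangle.
\]
Blow-ups of a flat are flats with the same coefficient $A$. Define
\[
 \vartheta_n(x):=\sup\{|\langle T^{x,n},g\rangle|:|g|_{d+1}\le1\}>0.
\]
A dyadic decomposition of $g$ and a rescaling of $g$ give, respectively,
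\begin{equation}\label{eq:theta}
 \vartheta_n(x)\lesssim[T],\qquad
 \vartheta_j(x)\le2^{\gamma(n-j)}\vartheta_n(x)\quad(j\le n).
\end{equation}
Also $\vartheta_{n'}(x')\asymp\vartheta_n(x)$ if $|n-n'|\le1$ and
$|x-x'|\lesssim2^{-n}$. Finally, since $T\in C_c^\infty$ and $m+\gamma<d$,
\begin{equation}\label{eq:apriori}
 \sup_x\vartheta_n(x)\le C_T\min(2^{nm},2^{-\gamma n}).
\end{equation}

\subsection{A path measure built from splines}

Let $\phi\in C^{d+8}$ be the $(d+10)$-fold convolution power of
$\one_{[0,1)^d}$, and let $\varrho_0$ be the diameter of its support. A
\emph{site} of level $n$ is a pair $Q=(n,i)$ with $i\in\Z^d$. We write
$Q\in\cS_n$, $x_Q=2^{-n}i$ and $\phi_Q=\phi(2^n\cdot-i)$. The splines of each
level form a partition of unity. The binomial refinement relation reads
\begin{equation}\label{eq:refine}
 \phi_Q=\sum_{Q'\in\cS_{n+1}}c(Q,Q')\phi_{Q'},\qquad
 \sum_{Q\in\cS_n}c(Q,Q')=1,
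\end{equation}
where $c\ge0$, and $c(Q,Q')>0$ exactly when $\supp\phi_{Q'}\subset\supp\phi_Q$.
We then call $Q'$ a \emph{child} of $Q$. The same statements hold across any
fixed number of levels, and the positive coefficients are bounded below.

Put $a_Q=\int\phi_QT$ and $M_Q=|a_Q|$, and write $a_Q=M_Q\tau_Q$ with
$|\tau_Q|=1$. Let
\[
 S_Q:=\sum_{Q'}c(Q,Q')M_{Q'},\qquad e_Q:=S_Q-M_Q,\qquad
 \cM_n:=\sum_{Q\in\cS_n}M_Q.
\]
Expanding the square and using \eqref{eq:refine} gives
\begin{equation}\label{eq:defect}
 \sum_{Q'}c(Q,Q')M_{Q'}|\tau_{Q'}-\tau_Q|^2=2e_Q,\qquad
 \sum_{Q\in\cS_n}e_Q=\cM_{n+1}-\cM_n.
\end{equation}
Thus $\cM_n$ is nondecreasing. It is at most $\|T\|_1$, and it tends to zero as
$n\to-\infty$ because $\int T=0$.

A \emph{path} consists of a birth level $\bb\in\Z$ and sites $Q_n\in\cS_n$,
$n\ge\bb$, each a child of the preceding one. Its endpoint $Y=\lim x_{Q_n}$ lies
in every $\supp\phi_{Q_n}$. Set $\tau_n=\tau_{Q_n}$ for $n\ge\bb$ and $\tau_n=0$
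for $n<\bb$.

On the sites with $S_Q>0$, consider the Markov chain with transition
probabilities $\pi(Q,Q')=c(Q,Q')M_{Q'}/S_Q$. Let $\rho_Q$ be the law of $Y$ for
the chain started at $Q$, and let $\Var_Q$ denote variance under $\rho_Q$. Start
the chain at each site $Q'$ with weight $\sum_Qe_Q\pi(Q,Q')$. This defines a
measure $\PP$ on paths, of total mass $\sum_Qe_Q\le\|T\|_1$. We write $\E$ for
integration against $\PP$, and $\nu_n$ for the law of $Y$ on $\{\bb\le n\}$.

\begin{lemma}\label{lem:paths}
We have $\PP(\bb\le n,\,Q_n=Q)=M_Q$, and
\begin{gather}
 \nu_n=\sum_{Q\in\cS_n}M_Q\rho_Q,\qquad
 \nu_{n+1}-\nu_n=\sum_{Q\in\cS_n}e_Q\rho_Q,\label{eq:nu}\\
 \E|\tau_{n+1}-\tau_n|^2\le3(\cM_{n+1}-\cM_n).\label{eq:increments}
\end{gather}
For every Lipschitz $g:\R^d\to W$,
\begin{equation}\label{eq:expansion}
 \bigl|\langle T,g\rangle-\E[\tau_n\cdot g(Y)]\bigr|
 \le\sum_{l\ge n}\sum_{Q\in\cS_l}\bigl(2e_QS_Q\Var_Qg\bigr)^{1/2}.
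\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:refine}, $M_{Q'}=\sum_Q(M_Q+e_Q)\pi(Q,Q')$. Iterating this and
using $\cM_n\to0$ at $-\infty$ proves the first claim and \eqref{eq:nu}. By
\eqref{eq:defect}, paths with $\bb\le n$ contribute at most $2\sum e_Q$ to
\eqref{eq:increments}. Paths with $\bb=n+1$ contribute $\sum e_Q$.

The numbers $\E[\tau_l\cdot g(Y)]=\sum_{Q\in\cS_l}a_Q\cdot\rho_Q(g)$ tend to
$\langle T,g\rangle$ as $l\to\infty$. The increment from $l$ to $l+1$ equals
\[
 \sum_{Q\in\cS_l}\sum_{Q'}c(Q,Q')M_{Q'}(\tau_{Q'}-\tau_Q)\cdot
 \bigl(\rho_{Q'}(g)-\rho_Q(g)\bigr).
\]
Here we could subtract $\tau_Q$ because $\rho_Q=\sum_{Q'}\pi(Q,Q')\rho_{Q'}$.
Apply the Cauchy--Schwarz inequality and \eqref{eq:defect} to the inner sum.
\end{proof}

\subsection{Tilt and replacement by a positive measure}

Along a path we abbreviate $\vartheta_j=\vartheta_j(Y)$ and $T^n=T^{Y,n}$, and
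we put $B_j=B(x_{Q_j},8\varrho_02^{-j})$ for $j\ge\bb$. Since
$2^{jm}M_Q\lesssim\vartheta_j(x_Q)$ for $Q\in\cS_j$,
\begin{equation}\label{eq:growth}
 2^{jm}\nu_j\bigl(B(x,C2^{-j})\bigr)\lesssim_C\vartheta_j(x).
\end{equation}
For $Q\in\cS_l$ define
\[
 \beta_Q^2:=4^l\iint|(y-\tilde y)\wedge\tau_Q|^2\dd\rho_Q(y)\dd\rho_Q(\tilde y)
 \lesssim1.
\]
Primes now refer to a second path, and $\E'$ integrates over it. For
$\bb\le j\le l$ let
\begin{align*}
 E_{j,l}&:=2^{jm}\,\E'\Bigl[\max_{j\le i,i'\le l}|\tau_i-\tau'_{i'}|^2;\
 \bb'\le l,\ Y'\in B_j\Bigr],\\
 F_{j,l}&:=2^{jm}\,\E'\bigl[\beta_{Q'_l}^2;\ \bb'\le l,\ Y'\in B_j\bigr].
\end{align*}
For $n\ge\bb$, define the \emph{tilt} and the \emph{fine height} by
\[
 \ttt_n:=2^{-\gamma(n-\bb)}\vartheta_\bb
 +\sum_{j=\bb}^n\sum_{l\ge n}2^{-\gamma(l-j)}E_{j,l},\qquad
 \ff_n:=\sum_{j=\bb}^n\sum_{l\ge n}2^{-\gamma(n-j)}2^{-(l-j)}F_{j,l}.
\]
Sums over $n$ along a path will always run over $n\ge\bb$.

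\begin{lemma}\label{lem:tilt}
For $0<\delta\le1$,
\[
 \E\sum_n\vartheta_n^{\delta-1}\ttt_n\lesssim[T]^\delta\|T\|_1,\qquad
 \E\sum_n\vartheta_n^{\delta-1}\ff_n\lesssim\E\sum_n\vartheta_n^\delta\beta_{Q_n}^2.
\]
\end{lemma}

\begin{proof}
We first show that, for a fixed integer $j_0$,
\begin{equation}\label{eq:Ejl}
 \E\bigl[\vartheta_j^{-1}E_{j,l};\ \bb\le j\bigr]\lesssim(l-j+1)(\cM_l-\cM_{j-j_0}).
\end{equation}
Let $\Omega=\max_{j\le i\le l}|\tau_i-\tau_j|^2$. Then
$\E\Omega\le3(l-j)(\cM_l-\cM_j)$ by \eqref{eq:increments}. Since $\Omega'=1$ when
$j<\bb'\le l$, the maximum in $E_{j,l}$ is at most a constant times
\[
 \Omega'+\one_{\{\bb'\le j\}}\bigl(\Omega+|\tau_j-\tau'_j|^2\bigr).
\]
For the terms $\Omega$ and $\Omega'$, integrate first over the other path and use
\eqref{eq:growth}. The last term contributes at most
\[
 C\sum\min(M_Q,M_{\tilde Q})|\tau_Q-\tau_{\tilde Q}|^2,
\]
summed over pairs in $\cS_j$ at distance $O(2^{-j})$. If $j_0$ is large, the
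supports of each such pair lie in the support of one spline of level $j-j_0$.
Identity \eqref{eq:defect}, applied across $j_0$ levels, bounds the sum by
$C(\cM_j-\cM_{j-j_0})$. This proves \eqref{eq:Ejl}.

By \eqref{eq:theta},
$\vartheta_n^{\delta-1}\le2^{\gamma(1-\delta)(n-j)}\vartheta_j^{\delta-1}$ for
$j\le n$. Hence
\[
 \sum_n\vartheta_n^{\delta-1}\ttt_n\lesssim[T]^\delta\Bigl(1+
 \sum_{\bb\le j\le l}(l-j+1)2^{-\gamma\delta(l-j)}\vartheta_j^{-1}E_{j,l}\Bigr),
\]
and \eqref{eq:Ejl} gives the first estimate. In the same way,
$\sum_n\vartheta_n^{\delta-1}\ff_n\lesssim
\sum_{\bb\le j\le l}2^{j-l}\vartheta_j^{\delta-1}F_{j,l}$. Integrating first over
the unprimed path, we obtain from \eqref{eq:growth} and \eqref{eq:theta}
\[
 \E\bigl[\vartheta_j^{\delta-1}F_{j,l};\ \bb\le j\bigr]
 \lesssim2^{\gamma\delta(l-j)}\,\E\bigl[\vartheta_l^\delta\beta_{Q_l}^2;\ \bb\le l\bigr].
\]
Summation in $j$ gives the second estimate.
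\end{proof}

Let $\mu_n$ be the blow-up of $\nu_n|_{B_\bb}$ at $(Y,n)$. Its weighted mass and
its \emph{height} are
\[
 \theta_n:=\int w\dd\mu_n,\qquad
 \hh_n:=\int\frac{|z\wedge\tau_n|^2}{\jap z^2}\,w(z)\dd\mu_n(z)\le\theta_n.
\]

\begin{lemma}\label{lem:replace}
Fix a path and $n\ge\bb$.
\begin{enumerate}
\item If $|g|_{d+1}\le1$, then
$|\langle T^n-\tau_n\mu_n,g\rangle|\lesssim(\theta_n\ttt_n)^{1/2}+\ttt_n$.
\item If $g(z)=G(z)(z\wedge\tau_n)$, where $G$ is operator-valued and
$|G|_{d+1,1}\le1$, then
$|\langle T^n-\tau_n\mu_n,g\rangle|\lesssim((\hh_n+\ff_n)\ttt_n)^{1/2}+\ttt_n$.
\end{enumerate}
In particular, $\theta_n+\ttt_n\asymp\vartheta_n+\ttt_n$.
\end{lemma}

\begin{proof}
\emph{Step 1: Localization.}
We use the coordinates $x$ and $z=2^n(x-Y)$ interchangeably. Let
$\zeta=\eta(2^\bb|x-x_{Q_\bb}|/(4\varrho_0))$. Where $\zeta\ne1$ we have
$|z|\gtrsim2^{n-\bb}$. Rescaling to level $\bb$ therefore gives
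$|\langle T^n,(1-\zeta)g\rangle|\lesssim2^{-\gamma(n-\bb)}\vartheta_\bb\le\ttt_n$.
Also, by \eqref{eq:growth},
\[
 \int(1-\zeta)w\dd\mu_n\lesssim2^{-\gamma(n-\bb)}2^{\bb m}\nu_n(B_\bb)
 \lesssim2^{-\gamma(n-\bb)}(\vartheta_\bb+E_{\bb,n})\le\ttt_n.
\]
So we may replace $g$ by $\zeta g$. Every spline support of level $l\ge n$ that
meets $\supp g$ then lies in $B_\bb$. Sums over $Q$ below involve only these
sites.

Put $z'=2^n(Y'-Y)$ and
$\dd\mathbb W=2^{nm}w(z')\one_{\{Y'\in B_\bb\}}\dd\PP'$. For $a=0,1$ and
$Y'\in B_\bb$,
\begin{equation}\label{eq:dominate}
 2^{nm}w(z')\jap{z'}^{-a}\lesssim
 \sum_{j=\bb}^n2^{-(\gamma+a)(n-j)}2^{jm}\one_{B_j}(Y'),
\end{equation}
as one sees from the largest $j\le n$ with $Y'\in B_j$. With
$\kappa_l=2^{\gamma(l-n)}$, it follows that for $l\ge n$
\begin{equation}\label{eq:W}
 \mathbb W(n<\bb'\le l)+\int_{\bb'\le l}|\tau'_l-\tau_n|^2\dd\mathbb W
 \lesssim\kappa_l\ttt_n.
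\end{equation}

\smallskip
\emph{Step 2: Expansion over the finer levels.}
Apply \eqref{eq:expansion}. Its main term differs from
$\langle\tau_n\mu_n,g\rangle$ by at most
\[
 \int_{\bb'\le n}|\tau'_n-\tau_n|\,\frac{|g(z')|}{w(z')}\dd\mathbb W.
\]
By \eqref{eq:W}, this is $O((\theta_n\ttt_n)^{1/2})$ in case (i) and
$O((\hh_n\ttt_n)^{1/2})$ in case (ii).

For $Q\in\cS_l$ let $z_Q=2^n(x_Q-Y)$. We claim that
$\Var_Qg\lesssim4^{n-l}w(z_Q)^2U_Q$, where $U_Q=1$ in case (i), and
\[
 U_Q=\frac{\beta_Q^2}{\jap{z_Q}^2}+|\tau_Q-\tau_n|^2
 +\int\frac{|z\wedge\tau_n|^2}{\jap z^2}\dd\rho_Q\lesssim1
\]
in case (ii). The first case follows from the gradient bound. For the second,
write
\[
 g(z)-g(\tilde z)=G(\tilde z)\bigl((z-\tilde z)\wedge\tau_n\bigr)
 +\bigl(G(z)-G(\tilde z)\bigr)(z\wedge\tau_n)
\]
and split $\tau_n=\tau_Q+(\tau_n-\tau_Q)$ in the first term.

By \eqref{eq:nu} and \eqref{eq:W}, we have
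$2^{nm}\sum_Qw(z_Q)e_Q\lesssim\kappa_l\ttt_n$. Since $S_Q=M_Q+e_Q$, level $l$
contributes to \eqref{eq:expansion} at most
\[
 C\,2^{n-l}(\kappa_l\ttt_n)^{1/2}
 \Bigl(\kappa_l\ttt_n+2^{nm}\sum_Qw(z_Q)M_QU_Q\Bigr)^{1/2}.
\]
By \eqref{eq:dominate} and \eqref{eq:W}, the expression in the last bracket is
$O(\theta_n+\kappa_l\ttt_n)$ in case (i) and
$O(2^{l-n}\ff_n+\hh_n+\kappa_l\ttt_n)$ in case (ii). The series in $l$ converges
because $\gamma<1$. This proves (i) and (ii). The final assertion follows from
(i), applied once to all $g$ and once to $g=w\tau_n$.
\end{proof}

\section{Monotonicity and quadratic flatness}\label{sec:flatness}

\subsection{Approximation by a flat}

Let $\|S\|:=\sup\{|\langle S,g\rangle|:|g|_{d+4}\le1\}$. A form $g$ is
\emph{null} for the flat $P=A\Hm|_\Pi$ if
\[
 g=0\quad\text{and}\quad\nabla(A\cdot g)=0\qquad\text{on }\Pi.
\]
Let $\|S\|_P$ be the same supremum restricted to null forms. On a small
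perturbation of $P$, such forms are expected to have integrals of second order.
Accordingly we define the \emph{excess}
\[
 \Ex(S,P):=\frac{\|S-P\|^2}{|A|^2}+\frac{\|S\|_P}{|A|}.
\]

\begin{lemma}\label{lem:flat}
There is $c_1>0$ with the following property. If $\hh_n+\ttt_n\le c_1\vartheta_n$,
then $\int\jap z^{-2}w\dd\mu_n\gtrsim\vartheta_n$, and some flat $P$ through the
origin satisfies
\[
 \Ex(T^n,P)\lesssim(\hh_n+\ttt_n+\ff_n)/\vartheta_n.
\]
\end{lemma}

\begin{proof}
Drop the index $n$, normalize $\vartheta=1$, and put $\eps^2=\hh+\ttt$. Then
$\theta\asymp1$.

\smallskip
\emph{Step 1: The direction is almost simple.}
Choose an orthonormal basis in which
$\iota_{e_i}\tau\cdot\iota_{e_j}\tau=\lambda_i\delta_{ij}$, with the $\lambda_i$
nonincreasing. Then $0\le\lambda_i\le1$, $\sum\lambda_i=m$, and
\begin{equation}\label{eq:eigen}
 (e_i\wedge\tau)\cdot(z\wedge\tau)=(1-\lambda_i)z_i.
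\end{equation}
Let $f$ be scalar with $|f|_{d+2,-1}\le1$. The current $T^n$ annihilates the
form $\nabla f\wedge\iota_{e_i}\tau$, whose product with $\tau$ is
$\lambda_i\partial_if$. Lemma~\ref{lem:replace}(i) gives
\begin{equation}\label{eq:invariance}
 \sqrt{\lambda_i}\,\Bigl|\int\partial_if\dd\mu\Bigr|\lesssim\eps.
\end{equation}
With $f=z_iw$ we get
$\sqrt{\lambda_i}\,\theta\lesssim\eps+\int|z_i|\jap z^{-1}w\dd\mu$. Multiply by
$\sqrt{1-\lambda_i}$ and use $\sqrt{1-\lambda_i}\,|z_i|\le|z\wedge\tau|$. The
result is $\lambda_i(1-\lambda_i)\lesssim\eps^2$.

For small $c_1$, exactly $m$ eigenvalues are therefore close to one, and the
others are $O(\eps^2)$. Let $L$ be the span of $e_1,\dots,e_m$, and write
$z=z_\parallel+z_\perp$ accordingly. In the expansion
$\tau=\sum_I\tau_I\otimes e_I$ we have $\lambda_i=\sum_{I\ni i}|\tau_I|^2$. Hence
there is a unit tensor $\tau^*=b\otimes e_1\wedge\dots\wedge e_m$ with
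\begin{equation}\label{eq:close}
 |\tau-\tau^*|\lesssim\eps,\qquad
 \int|z_\perp|^2\jap z^{-2}w\dd\mu\lesssim\eps^2.
\end{equation}

\smallskip
\emph{Step 2: The density is almost constant.}
Let $g$ be scalar with $|g|_{d+4}\le1$. Put $c_g=\int_Lg/\int_Lw$ and
$f=(g-c_gw)|_L$. We represent $f$ as a divergence. Split $f=\sum_{j\ge0}f_j$ by a
dyadic partition of unity on $L$. Let $\chi_j$ be bumps of unit mass at scale
$2^j$, and let $s_j=\sum_{i\le j}\int f_i=O(2^{-\gamma j})$. Then
\[
 f=\sum_{j\ge0}(f_j-s_j\chi_j+s_{j-1}\chi_{j-1}).
\]
Each term has mean zero. Integrating in one variable at a time, we write it as
the divergence of a field supported in a cube of side $C2^j$, with derivatives
of order $i\le d+2$ bounded by $C2^{j(1-m-\gamma-i)}$. These fields can be summed
because $m+\gamma>1$.

Multiply their sum by $\eta_L(z)=\eta(|z_\perp|/\jap{z_\parallel})$. We obtain a
field $X:\R^d\to L$ with $|X|_{d+2,-1}\lesssim1$ such that
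$g-c_gw-\operatorname{div}X$ vanishes on $L$. This function is thus
$O(w|z_\perp|/\jap z)$. By \eqref{eq:invariance} and \eqref{eq:close},
\[
 \int g\dd\mu=c_g\theta+O(\eps).
\]
The choice $g=\jap z^{-2}w$ proves the first assertion. Take $P=P_A$ with
$A=\theta\tau^*/\int_Lw$. Then Lemma~\ref{lem:replace}(i) and \eqref{eq:close}
give $\|T^n-P\|\lesssim\eps$.

\smallskip
\emph{Step 3: Null forms.}
Let $g$ be null for $P$, with $|g|_{d+4}\le1$. Then $g=\sum_{i>m}z_ig_i$, where
\[
 g_i=\eta_L\int_0^1\partial_ig(z_\parallel+tz_\perp)\dd t
 +(1-\eta_L)\frac{z_i\,g}{|z_\perp|^2},\qquad |g_i|_{d+1,1}\lesssim1.
\]
By \eqref{eq:eigen}, Lemma~\ref{lem:replace}(ii) applies and gives
$|\langle T^n-\tau\mu,g\rangle|\lesssim\eps^2+\ff$. Moreover,
\[
 |\tau\cdot g|\le|\tau^*\cdot g|+|\tau-\tau^*||g|
 \lesssim w\Bigl(\frac{|z_\perp|^2}{\jap z^2}+\eps\frac{|z_\perp|}{\jap z}\Bigr).
\]
So $|\langle\tau\mu,g\rangle|\lesssim\eps^2$ by \eqref{eq:close}.
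\end{proof}

\subsection{Summation of the heights}

\begin{proposition}\label{prop:carleson}
For every $\delta>0$,
\[
 \E\sum_n\vartheta_n^{\delta-1}(\hh_n+\ttt_n+\ff_n)\lesssim[T]^\delta\|T\|_1.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:theta} we may assume $\delta\le1$. Let
$\mathcal B=\E\sum_n\vartheta_n^\delta\beta_{Q_n}^2$, which is finite by
\eqref{eq:apriori}.

\smallskip
\emph{Step 1: The heights control $\mathcal B$.}
Condition on $Q_\bb,\dots,Q_n$. This fixes $\tau_n$ and $B_\bb$, and $Y$ has law
$\rho_{Q_n}$. As $Y$ varies, $\vartheta_n$ and
$\theta_n'=\int\jap z^{-2}w\dd\mu_n$ change by bounded factors. For two
independent endpoints we have
\[
 |(Y-\tilde Y)\wedge\tau_n|^2\le2|(x-Y)\wedge\tau_n|^2+2|(x-\tilde Y)\wedge\tau_n|^2.
\]
Integrate in $x$ with the weight defining $\theta_n'$, and then over both
endpoints. This bounds $\theta_n'\beta_{Q_n}^2$ by a constant times the
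conditional mean of $\hh_n$. Lemma~\ref{lem:flat} shows that always
$\vartheta_n\lesssim\theta'_n+\hh_n+\ttt_n$. Therefore
\begin{equation}\label{eq:B}
 \mathcal B\lesssim\E\sum_n\vartheta_n^{\delta-1}(\hh_n+\ttt_n).
\end{equation}

\smallskip
\emph{Step 2: A monotonicity formula.}
Let $w_r(z)=w(rz)$. Then $\nabla w_r=-\varkappa_rz$, where
$\varkappa_r=(m+\gamma)r^2\jap{rz}^{-m-\gamma-2}$. For constant $\tau$, the
identity $\iota_z(z\wedge\tau)+z\wedge\iota_z\tau=|z|^2\tau$ yields
\[
 r^{1-m}\partial_r(r^mw_r)\,\tau=d(w_r\,\iota_z\tau)-\varkappa_r\,\iota_z(z\wedge\tau).
\]
Put $V_n=\int wT^n\in W$ and
$\varkappa=\int_1^2r^{m-1}\varkappa_r\dd r\asymp\jap z^{-2}w$. Since $T$ is
closed, integration over $1\le r\le2$ gives
\begin{equation}\label{eq:monotone}
 \tau_n\cdot(V_n-V_{n+1})=\bigl\langle T^n,\varkappa\,\iota_z(z\wedge\tau_n)\bigr\rangle.
\end{equation}
With $\tau_n\mu_n$ in place of $T^n$, the right-hand side is comparable to
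$\hh_n$. Lemma~\ref{lem:replace}(ii) bounds the error of this replacement.

Next, $(\tau_{n+1}-\tau_n)\cdot\tau_{n+1}=\frac12|\tau_{n+1}-\tau_n|^2$. Hence
Lemma~\ref{lem:replace}(i) gives
\[
 |(\tau_{n+1}-\tau_n)\cdot V_{n+1}|\lesssim\vartheta_n|\tau_{n+1}-\tau_n|^2+\ttt_{n+1}.
\]
Set $v_n=\tau_n\cdot V_n$ and
$\ttt_n^*=\ttt_n+\ttt_{n+1}+\vartheta_n|\tau_{n+1}-\tau_n|^2$. For $0<\eps<1$ we
conclude that
\[
 v_n-v_{n+1}\ge c\,\hh_n-\eps\,\ff_n-C_\eps\ttt_n^*,
\]
with $c>0$ independent of $\eps$.

\smallskip
\emph{Step 3: Telescoping and absorption.}
We claim that
\[
 |v_n|^\delta-|v_{n+1}|^\delta\ge
 \vartheta_n^{\delta-1}\bigl(c\,\hh_n-C\eps\,\ff_n-C_\eps\ttt_n^*\bigr).
\]
If $\ttt_n^*/\vartheta_n$ is below a small constant, then $v_n$ and $v_{n+1}$ are
positive and comparable to $\vartheta_n$, by Lemma~\ref{lem:replace}. The claim
then follows from the mean value theorem. Otherwise
$|v_n|+|v_{n+1}|\lesssim\vartheta_n\lesssim\ttt_n^*$ and
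$\hh_n\le\theta_n\lesssim\ttt_n^*$, so the claim holds with a large $C_\eps$.

Sum over $n\ge\bb$, use $|v_\bb|\lesssim[T]$, and integrate. By
Lemma~\ref{lem:tilt} and \eqref{eq:increments},
\[
 \E\sum_n\vartheta_n^{\delta-1}\hh_n\le C_\eps[T]^\delta\|T\|_1+C\eps\mathcal B.
\]
Combine this with \eqref{eq:B} and choose $\eps$ small. We get
$\mathcal B\lesssim[T]^\delta\|T\|_1$. The last display and
Lemma~\ref{lem:tilt} complete the proof.
\end{proof}

\subsection{Good and bad sites}

For $R\in\cS_n$ write $S^R=S^{x_R,n}$ and $D_R=\|T^R\|$. Let $\Theta_\varrho(R)$
be the supremum defining $D_R$, restricted to forms supported in
$B(0,\varrho)$. Put $\Theta_R=\Theta_{4\varrho_0}(R)$. Testing with a bump shows
that, for a flat $P=A\Hm|_\Pi$ and a small constant $c(\varrho)$,
\begin{equation}\label{eq:bump}
 \Pi\cap B(0,\varrho/2)\ne\varnothing,\quad\|T^R-P\|\le c(\varrho)|A|
 \quad\Longrightarrow\quad\Theta_\varrho(R)\asymp D_R\asymp|A|.
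\end{equation}

\begin{proposition}\label{prop:sites}
Let $\delta>0$, and let $\eps_0>0$ be small. The sites can be divided into good
and bad ones, with finitely many good sites on each level, as follows. Every
good $R\in\cS_n$ carries a flat $P_R$, whose plane is within $C2^{-n}$ of $x_R$
and whose coefficient satisfies $|A_R|\asymp D_R$. Moreover,
$\eps_R^2:=\Ex(T^R,(P_R)^R)\le2\eps_0^2$, and the numbers
\[
 X_R:=\begin{cases}2^{-nm}D_R^{1+\delta}\eps_R^2,&R\in\cS_n\text{ good},\\
 2^{-nm}\Theta_RD_R^\delta,&R\in\cS_n\text{ bad},\end{cases}
\]
satisfy $\sum_RX_R\lesssim_{\eps_0}[T]^\delta\|T\|_1$.
\end{proposition}

\begin{proof}
For $\varrho>\varrho_0$, let $\mathcal E_\varrho(R)$ be the smaller of $1$ and the
infimum of $\Ex(T^R,P)$ over flats meeting $B(0,2\varrho)$. We claim that
\begin{equation}\label{eq:sitesum}
 \sum_n\sum_{R\in\cS_n}2^{-nm}\Theta_\varrho(R)D_R^\delta\,\mathcal E_\varrho(R)
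 \lesssim_\varrho[T]^\delta\|T\|_1.
\end{equation}
Let $B_R^*=B(x_R,2\varrho2^{-n})$. By \eqref{eq:expansion}, \eqref{eq:nu} and
$e_Q\le S_Q$,
\[
 2^{-nm}\Theta_\varrho(R)\lesssim\nu_n(B_R^*)+\sum_{l>n}2^{n-l}(\nu_l-\nu_n)(B_R^*).
\]
The balls $B_R^*$ of one level have bounded overlap. So the last sum contributes
to \eqref{eq:sitesum} at most
$C[T]^\delta\sum_n\sum_{l>n}2^{n-l}(\cM_l-\cM_n)\lesssim[T]^\delta\|T\|_1$. For
every path with $\bb\le n$ and $Y\in B_R^*$, Lemma~\ref{lem:flat} gives
\[
 D_R^\delta\,\mathcal E_\varrho(R)\lesssim\vartheta_n^{\delta-1}(\hh_n+\ttt_n+\ff_n).
\]
This is trivial if the hypothesis of that lemma fails.
Proposition~\ref{prop:carleson} now proves \eqref{eq:sitesum}.

Call $R$ good if $\mathcal E_{4\varrho_0}(R)<\eps_0^2$. The sum over bad sites is
controlled by \eqref{eq:sitesum} with $\varrho=4\varrho_0$. At a good site,
\eqref{eq:bump} gives $\Theta_{16\varrho_0}(R)\asymp D_R$; in particular, $R$ is
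near $\supp T$. The number $\mathcal E_{16\varrho_0}(R)$ is less than $\eps_0^2$.
It is positive, since otherwise $T^R$ would be a flat by compactness. Choose
$P_R$ so that its blow-up attains this infimum within a factor of two, and apply
\eqref{eq:sitesum} with $\varrho=16\varrho_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $T$ be smooth and take $\delta=1$. Suppose that $x\in x_R+[0,2^{-n})^d$ and
$2^{-n-1}<r\le2^{-n}$. If $R$ is good, then
$\mathfrak a_T(x,r)\lesssim\eps_RD_R$. If $R$ is bad, then
$\mathfrak a_T(x,r)\lesssim\Theta_R\le D_R$. The integral over these $(x,r)$ is
thus $O(X_R)$. For general $T$, mollify. This increases neither the mass nor
$[T]$, and the coefficients $\mathfrak a$ converge pointwise. Fatou's lemma
finishes the proof.
\end{proof}

\section{Cancellation of the first variation}\label{sec:variation}

\subsection{Local functionals}

Let $\kk=(\kk',\kk'')$ be a smooth operator-valued kernel acting on $W$, with
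\[
 |\nabla^i\kk(z)|\le C_i\jap z^{-m-s-i}\quad(i\ge0),\qquad\supp\kk''\subset B(0,2).
\]
Let $H(u',u'')$ be real-valued, locally Lipschitz and positively
$p$-homogeneous, with $H(u',0)=0$. Assume that for every flat $P$,
\begin{equation}\label{eq:H}
 H\text{ is $C^{1,1}$ near $\kk*P(x)$ for all }x\in\R^d,\qquad
 \int_{L^\perp}H(\kk*P)\dd\mathcal H^k=0.
\end{equation}

\begin{proposition}\label{prop:local}
The numbers $\mathcal F_n:=2^{-nm}\int_{\R^d}H(\kk*T^{0,n})\dd z$ satisfy
\[
 \sum_{n\in\Z}|\mathcal F_n|\lesssim\|T\|_1[T]^{p-1}.
\]
\end{proposition}

The proof occupies this section. For a compactly supported cutoff $\varphi$ and
a flat $P=A\Hm|_\Pi$, $A=b\otimes\xi$, define the localized value and its
differential by
\begin{align*}
 Z(\varphi,P)&:=\int\varphi\,H(\kk*P)\dd x,\\
 \omega(\varphi,P)(y)&:=\int\varphi(x)\,\kk(x-y)^*\,\nabla H\bigl(\kk*P(x)\bigr)\dd x.
\end{align*}
A $C^1$ form $g$ has two \emph{traces} $\tr_0g:\Pi\to\R^N$ and
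$\tr_1g:\Pi\to L^\perp$, defined by
\[
 b'\cdot\tr_0g=(b'\otimes\xi)\cdot g,\qquad
 v\cdot\tr_1g=|A|^{-1}(v\wedge A)\cdot dg.
\]
Suppose that $P_t$ arises from $P=P_0$ by varying $b$ and applying rigid motions
with velocity field $X$. If $|g|_1<\infty$, then Cartan's formula gives, at
$t=0$,
\begin{equation}\label{eq:cartan}
 \frac{\dd}{\dd t}\langle P_t,g\rangle
 =\int_\Pi\bigl(\dot b\cdot\tr_0g+|A|\,X\cdot\tr_1g\bigr)\dd\Hm.
\end{equation}
By the chain rule, also at $t=0$,
\begin{equation}\label{eq:chain}
 \frac{\dd}{\dd t}Z(\varphi,P_t)=\frac{\dd}{\dd t}\langle P_t,\omega(\varphi,P)\rangle.
\end{equation}
Write $g_a=\tr_a\omega(\varphi,P)$ for $a=0,1$.

\begin{lemma}\label{lem:moments}
For $y\in\Pi$ we have $g_a(y)=\int\varphi(y+x)\Gamma_a(x)\dd x$. The kernels
$\Gamma_a$ do not depend on $\varphi$, vanish for $|x_\perp|>2$, and satisfy
\begin{gather}
 |\nabla_L^i\Gamma_a(x)|\lesssim|A|^{p-1}\jap x^{-m-s-a-i},\label{eq:Gamma}\\
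 \int\Gamma_0=0,\qquad\int\Gamma_1=0,\qquad\int x\otimes\Gamma_1=0.\label{eq:moments}
\end{gather}
\end{lemma}

\begin{proof}
Assume $\Pi=L=\R^m$. Since $\kk*P$ is invariant along $L$, the kernels
$\Gamma_0$ and $\Gamma_1$ are linear combinations of the components of
$\kk(x)^*\nabla H(\kk*P(x))$ and of $\partial_j\kk(x)^*\nabla H(\kk*P(x))$,
respectively. Tangential derivatives fall only on the first factor, which proves
\eqref{eq:Gamma}. If $|x_\perp|>2$, then $\kk''*P(x)=0$, and hence
$\partial_{u'}H=0$ at $\kk*P(x)$. As $\kk''$ vanishes near $x$, both kernels
vanish there.

Let $\varphi=\varphi_0(x_\parallel)$ for $|x_\perp|\le3$, where
$\int_L\varphi_0=1$. For small $t$, the integral of $H(\kk*P_t)$ over a fiber
$x_\parallel+L^\perp$ is a multiple of the integral in \eqref{eq:H} for $P_t$.
Thus $Z(\varphi,P_t)=0$. By \eqref{eq:cartan} and \eqref{eq:chain}, varying $b$
gives $\int\Gamma_0=0$, and normal translations give $\int\Gamma_1=0$. Rotations
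with normal velocity $y_iv$, where $i\le m$ and $v\in L^\perp$, then give
$\int x_i\Gamma_1=0$.

Finally take $\varphi=\varphi_0(x_\parallel)x_i$ for $|x_\perp|\le3$, where
$i>m$. By \eqref{eq:H}, small normal translations of $P$ do not change
$Z(\varphi,P)$. Hence $\int x_i\Gamma_1=0$ for these indices too.
\end{proof}

\subsection{Linearization at a coarse scale}

Let $R\in\cS_{-j}$ with $j\ge0$, and put $\lambda=2^j$. Let $y_R$ be the point of
$\Pi$ nearest to $x_R$. For $y\in\Pi$ and $v\in L^\perp$ define
\[
 J_R(\varphi,P)(y+v):=\eta\biggl(\frac{|v|}{\sqrt{\lambda^2+|y-y_R|^2}}\biggr)
 \Bigl(g_0(y)\otimes\xi+\bigl(v\cdot g_1(y)\bigr)\frac A{|A|}\Bigr).
\]
This form has the same two traces as $\omega(\varphi,P)$, but it varies only at
scale $\lambda$. Set
\[
 \cA_R(\varphi,P):=Z(\varphi,P)+\langle T-P,J_R(\varphi,P)\rangle.
\]
This expression is linear in $\varphi$, and it vanishes if
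$\dist(\supp\varphi,\Pi)>2$. With the norm $|g|_R:=|g(x_R+\lambda\,\cdot)|_{d+4}$
we have $|\langle S,g\rangle|\le\lambda^m\|S^R\|\,|g|_R$.

\begin{lemma}\label{lem:stationary}
Let $\varphi$ be the spline of $R$ or of a child of $R$. Let $P$ and $P'$ be
flats whose planes lie within $C\lambda$ of $x_R$. Suppose that
$\|(T-P)^R\|+\|(T-P')^R\|\le\eps|A|$ with $\eps$ sufficiently small. Then
\begin{gather}
 |J_R(\varphi,P)|_R\lesssim\lambda^{-\gamma}|A|^{p-1},\qquad
 |\cA_R(\varphi,P)|\lesssim\lambda^{m-\gamma}|A|^p,\label{eq:size}\\
 |\cA_R(\varphi,P)-\cA_R(\varphi,P')|\lesssim\lambda^{m-\gamma}\eps^2|A|^p.
 \label{eq:stationary}
\end{gather}
\end{lemma}

\begin{proof}
By homogeneity assume $|A|=1$.

\smallskip
\emph{Step 1: Decay of the traces.}
The function $\tilde\varphi=\varphi(y_R+\lambda\,\cdot)$ has bounded support and
bounded $C^{d+8}$ norm. For $y\in L$,
\[
 g_a(y_R+\lambda y)=\int\tilde\varphi(y+x/\lambda)\Gamma_a(x)\dd x.
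\]
We claim that for $i\le d+5$,
\begin{equation}\label{eq:decay}
 \bigl|\nabla_y^i\bigl[\lambda^ag_a(y_R+\lambda y)\bigr]\bigr|
 \lesssim\lambda^{-\gamma}\jap y^{-m-\gamma-a-i}.
\end{equation}
For bounded $y$, differentiate $\tilde\varphi$. By \eqref{eq:moments}, we may
subtract from $\nabla^i\tilde\varphi$ its Taylor polynomial of degree $a$ at $y$.
The remainder is $O(|x/\lambda|^{a+\gamma})$, and $|x|^{a+\gamma}\Gamma_a$ is
integrable because $\gamma<s$. For large $y$, translate the integration variable
and differentiate $\Gamma_a$. The integration takes place where
$|x|\asymp\lambda|y|$, over a set of volume $O(\lambda^m)$. So \eqref{eq:Gamma}
gives the bound $\lambda^{-s}|y|^{-m-s-a-i}$.

This proves \eqref{eq:decay} and the bound for $J_R$. By \eqref{eq:H}, we may
replace $\varphi(y+v)$ by $\varphi(y+v)-\varphi(y)$ in $Z$. Hence
$|Z|\lesssim\lambda^{m-1}$, and \eqref{eq:size} follows.

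\smallskip
\emph{Step 2: Joining the flats.}
Let $\bar y=(y_R-x_R)/\lambda$. Then
\[
 \int e^{-|z|^2}\dd P^R=\pi^{m/2}e^{-|\bar y|^2}A,\qquad
 \int z_ie^{-|z|^2}\dd P^R=\bar y_i\,\pi^{m/2}e^{-|\bar y|^2}A.
\]
So the parameters $(\bar y,A)$ of $P$ and $P'$ differ by $O(\eps)$. We can
therefore join them by a smooth curve of flats
\[
 P_t=(b_t\otimes U_t\xi)\,\Hm|_{y_t+U_tL},\qquad0\le t\le1.
\]
Here $U_t$ is a rotation, $y_t$ is the point of the plane nearest to $x_R$, and
$|\dot b_t|+|\dot U_t|+|\dot y_t|/\lambda\lesssim\eps$. By \eqref{eq:cartan},
$\|(T-P_t)^R\|\lesssim\eps$.

Write $J_t=J_R(\varphi,P_t)$. We claim that
\begin{equation}\label{eq:Lip}
 |J_{t'}-J_t|_R\lesssim\eps\lambda^{-\gamma}|t'-t|.
\end{equation}
Use coordinates that move with $(y_t,U_t)$. In them the plane is fixed, and the
$t$-derivatives of $\tilde\varphi$ and $\kk$ obey the bounds used in Step~1 with
an extra factor $\eps$. The values $\kk*P_t(x)$ with $|x_\perp|\le2$ range over a
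compact set, near which $\nabla H$ is Lipschitz. Hence the differences
$\Gamma_{a,t'}-\Gamma_{a,t}$ satisfy \eqref{eq:Gamma} with an extra factor
$\eps|t'-t|$. They also satisfy \eqref{eq:moments}. Step~1 applies to the
differences and proves \eqref{eq:Lip} in the moving coordinates. The return to
fixed coordinates costs one derivative, which \eqref{eq:decay} provides.

\smallskip
\emph{Step 3: Stationarity.}
The difference $\cA_R(\varphi,P_{t'})-\cA_R(\varphi,P_t)$ equals
\[
 \bigl[Z(\varphi,P_{t'})-Z(\varphi,P_t)-\langle P_{t'}-P_t,J_t\rangle\bigr]
 +\langle T-P_{t'},J_{t'}-J_t\rangle.
\]
The forms $J_t$ and $\omega(\varphi,P_t)$ have the same traces. By
\eqref{eq:cartan} and \eqref{eq:chain}, the bracket is therefore $o(t'-t)$ as
$t'\to t$. By \eqref{eq:Lip}, the other term is
$O(\lambda^{m-\gamma}\eps^2|t'-t|)$. Thus all Dini derivatives of
$t\mapsto\cA_R(\varphi,P_t)$ are $O(\lambda^{m-\gamma}\eps^2)$ at every point.
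This gives \eqref{eq:stationary}.
\end{proof}

\subsection{Transfer through the scales}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Apply Proposition~\ref{prop:sites} with $\delta=p-1$ and a small $\eps_0$
depending on $\kk$ and $H$. It suffices to show that
\begin{equation}\label{eq:goal}
 |\mathcal F_n|\lesssim\sum_{j\ge0}2^{-\gamma j}\sum_{R\in\cS_{n-j}}X_R.
\end{equation}
By scaling take $n=0$. Interpret $\cA_R(\varphi,P_R)$ as zero if $R$ is bad, and
put
\[
 \Sigma_j:=\sum_{R\in\cS_{-j}}\cA_R(\phi_R,P_R).
\]

\smallskip
\emph{Step 1: The initial level.}
We show that, for $R\in\cS_0$,
\begin{equation}\label{eq:initial}
 \Bigl|\int\phi_RH(\kk*T)\dd x-\cA_R(\phi_R,P_R)\Bigr|\lesssim X_R.
\end{equation}
If $R$ is bad, this follows from $|H(u',u'')|\lesssim|u''|(|u'|+|u''|)^{p-1}$.

Let $R$ be good. Abbreviate $P=P_R$, $\omega=\omega(\phi_R,P)$ and
$J=J_R(\phi_R,P)$. On $\supp\phi_R$ we have $|\kk*(T-P)|\lesssim\eps_R|A|$. By
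\eqref{eq:H} and compactness, Taylor's formula gives
\[
 \int\phi_RH(\kk*T)\dd x=Z(\phi_R,P)+\langle T-P,\omega\rangle+O(\eps_R^2|A|^p).
\]
It remains to replace $\omega$ by $J$. Let $\omega^{(i)}$ be the component of
$\omega$ with exactly $i$ normal factors, and define
\[
 \sigma(y+v):=\eta\bigl(|v|/\jap{y-y_R}\bigr)\,
 \iota_v\sum_{i\ge1}\frac{\omega^{(i)}(y)}i\qquad(y\in\Pi,\ v\in L^\perp).
\]
On $\Pi$ we have $d\sigma=\sum_{i\ge1}\omega^{(i)}$ and $J=\omega^{(0)}$. So
$g=\omega-J-d\sigma$ vanishes on $\Pi$, together with its tangential
derivatives. For $v\in L^\perp$ it follows that, on $\Pi$,
\[
 \partial_v(A\cdot g)=(v\wedge A)\cdot dg=|A|\,v\cdot(\tr_1\omega-\tr_1J)=0.
\]
Thus $g$ is null for $P$. All derivatives of $\omega$ fall on $\kk$, so
$|g|_R\lesssim|A|^{p-1}$. Since $\langle P,\omega-J\rangle=0$ and $T$ is closed,
\[
 |\langle T-P,\omega-J\rangle|=|\langle T,g\rangle|\lesssim\eps_R^2|A|^p.
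\]
This proves \eqref{eq:initial}. Hence
$|\mathcal F_0-\Sigma_0|\lesssim\sum_{R\in\cS_0}X_R$.

\smallskip
\emph{Step 2: One change of level.}
By \eqref{eq:refine} and linearity in the cutoff,
\[
 \Sigma_{j+1}-\Sigma_j=\sum_{R\in\cS_{-j-1}}\sum_{R'\in\cS_{-j}}c(R,R')
 \bigl[\cA_R(\phi_{R'},P_R)-\cA_{R'}(\phi_{R'},P_{R'})\bigr].
\]
We claim that each bracket with $c(R,R')>0$ is $O(2^{-\gamma j}(X_R+X_{R'}))$.
Note that $D_R\asymp D_{R'}$.

Suppose that both sites are good. By \eqref{eq:stationary}, we may replace $P_R$
by $P_{R'}$ in the first term. The form
$J_R(\phi_{R'},P_{R'})-J_{R'}(\phi_{R'},P_{R'})$ vanishes near the plane of
$P_{R'}$, so it is null. By \eqref{eq:size}, its pairing with $T-P_{R'}$ is
$O(2^{j(m-\gamma)}\eps_{R'}^2D_{R'}^p)$, as required.

Suppose that exactly one site is good. By \eqref{eq:size}, the bracket is
$O(2^{j(m-\gamma)}D_R^p)$. It vanishes unless the plane of the good site passes
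within distance $2$ of $\supp\phi_{R'}$. In that case \eqref{eq:bump}, with
$\varrho=4\varrho_0$, applies at the bad site. There $\Theta\asymp D$, and so
$X\asymp2^{jm}D_R^p$. If both sites are bad, the bracket is zero. The claim is
proved.

\smallskip
\emph{Step 3: The coarse limit.}
As $j\to\infty$, the number of good sites in $\cS_{-j}$ stays bounded, and
$D_R\le2^{-jm}\|T\|_1$. So $\Sigma_j\to0$ by \eqref{eq:size}. Summing the
estimates of Steps~1 and~2 proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the classification and applications}\label{sec:proof}

\subsection{Sufficiency of the flat test}

The unit tensors $b\otimes\xi$ form a compact smooth submanifold of $W$. By
\eqref{eq:R}, $\psi$ is $C^{1,1}$ on it. Using the nearest-point projection and
a nonnegative cutoff, extend $\psi$ to a positively $p$-homogeneous function
$\Psi:W\to\R$ that is $C^{1,1}$ on the sphere. If $\psi\le0$, then $\Psi\le0$.

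Let $K_0=(1-\eta(|\cdot|))K$. Let $\chi_0\ge0$ be smooth, radial, supported in
$B(0,2)$ and positive on the closed unit ball. Multiplying $\chi_0$ by a large
constant, we arrange that for all flats
\begin{equation}\label{eq:core}
 |\chi_0*P(x)|>|K_0*P(x)|\qquad\text{if }\dist(x,\Pi)\le1.
\end{equation}
Put $K_n=2^{n(m+s)}K_0(2^n\cdot)$ and $\chi_n=2^{n(m+s)}\chi_0(2^n\cdot)$. Define
$\tilde\Phi(u,a)=\Phi(u)\,\eta(|a|/|u|)$, with value zero at $u=0$. This function
is locally Lipschitz and positively $p$-homogeneous.

It is $C^{1,1}$ near each point $(u,a)=(K_0*P(x),\chi_0*P(x))$. Indeed, if
$\dist(x,\Pi)\le1$, it vanishes near that point by \eqref{eq:core}. Otherwise
$u=K*P(x)$, and the assertion follows from \eqref{eq:R} unless $u=a=0$. In that
last case $\Phi$ is $C^{1,1}$ near zero, so either $\Phi\equiv0$, or $p\ge2$ and
$\Phi$ is $C^{1,1}$ on the sphere. Then $\tilde\Phi$ is locally $C^{1,1}$
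everywhere. By scaling, the same holds with the index $1$ in place of $0$.

Take $\kk'=(K_0,\jap\cdot^{-m-s})$ and $\kk''=(K_1-K_0,\chi_0,\chi_1)$. In the
corresponding variables, set
\[
 H(u,v;u_1,a_0,a_1):=\tilde\Phi(u+u_1,a_1)-\tilde\Phi(u,a_0)
 -c_*\Psi(v)\frac{|a_0|^2}{|a_0|^2+|v|^2}.
\]
This function vanishes when $(u_1,a_0,a_1)=0$. On a flat, $v$ is everywhere a
positive multiple of $A$. So the regularity condition in \eqref{eq:H} holds.

To verify the cancellation, let $f_n=\tilde\Phi(K_n*P_A,\chi_n*P_A)$ on
$L^\perp$. Then $f_1(x)=2^kf_0(2x)$, and for large $r$
\[
 \int_{|x|<r}(f_1-f_0)=\int_{r<|x|<2r}\Phi(K*P_A)=(\log2)\,\psi(A).
\]
The last term of $H$ integrates over $L^\perp$ to $-c_*c'\psi(A)$, with a
constant $c'>0$ independent of $A$. Choose $c_*=(\log2)/c'$. Then \eqref{eq:H}
holds.

Now assume $\psi\le0$, and put $\mathcal I_n=\int\tilde\Phi(K_n*T,\chi_n*T)\dd x$.
Since $sp=k$ and $\Psi\le0$, a change of variables gives
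$\mathcal I_{n+1}-\mathcal I_n\le\mathcal F_n$. As $n\to-\infty$, the $L^p$ norms
of $K_n$ and $\chi_n$ tend to zero, so $\mathcal I_n\to0$. As $n\to+\infty$, the
$L^1$ norms of $K-K_n$ and $\chi_n$ tend to zero, so
$\mathcal I_n\to\int\Phi(K*T)$. Proposition~\ref{prop:local} gives
\eqref{eq:main}.

\subsection{Necessity of the flat test}

Fix a flat $P=P_A$ and a function $\varphi\in C_c^\infty$ with $\varphi\ge0$ and
$\varphi(0)>0$. We close up $\varphi P$ by a less singular current. Let
$\partial=\sum_i\iota_{e_i}\partial_i$ and
\[
 S=\frac{x_\perp\wedge A}{|\mathbb S^{k-1}|\,|x_\perp|^k}.
\]
Then $\partial S=P$. The current
$T=\partial(\varphi S)=\varphi P+\iota_{\nabla\varphi}S$ is closed and compactly
supported, and $|T|(B(x,r))\lesssim r^m$. So its mollifications $T_\eps$ have
bounded $\|T_\eps\|_1$ and $[T_\eps]$.

On a fixed large ball,
\begin{align*}
 |K*(\varphi P)-\varphi\,K*P|(x)&\lesssim\int_L|x-y|^{\gamma-m-s}\dd y
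 \lesssim|x_\perp|^{\gamma-s},\\
 |K*(\iota_{\nabla\varphi}S)|(x)&\lesssim
 \int_{L^\perp}|x_\perp-v|^{-s}|v|^{\gamma-k}\dd v\lesssim|x_\perp|^{\gamma-s}.
\end{align*}
On this ball it follows that $K*T_\eps=O(\eps^{-s})$ for $|x_\perp|\le2\eps$, and
that
\[
 K*T_\eps=\varphi\,K*P+O\bigl(|x_\perp|^{\gamma-s}+\eps|x_\perp|^{-s-1}\bigr)
 \qquad\text{for }|x_\perp|>2\eps.
\]
Outside the ball, $K*T_\eps=O(|x|^{-m-s})$. Since $\Phi$ is locally Lipschitz and
$p$-homogeneous,
\[
 \int\Phi(K*T_\eps)\dd x=\psi(A)\log\frac1\eps\int_L\varphi^p\dd\Hm+O(1).
\]
Thus \eqref{eq:main} forces $\psi(A)\le0$. Applying the equivalence to $\pm\Phi$
completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Hodge systems, fractional gradients and rough currents}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
The Hodge star identifies closed $k$-forms with closed $m$-currents, with $N=1$.
We have $v=K*\omega$, where $K(x)=|\mathbb S^{d-1}|^{-1}|x|^{-d}\iota_x$, so
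$\alpha=1$. The unit flats are $\zeta\,\Hm|_{V^\perp}$. Their potentials are
$|\mathbb S^{k-1}|^{-1}|x_V|^{-k}\iota_{x_V}\zeta$, where $x_V$ is the projection
of $x$ onto $V$. These have no zeros, so \eqref{eq:R} holds and
Theorem~\ref{thm:main} applies.
\end{proof}

For the Riesz potential, $I_\alpha P_A=c_0A|x_\perp|^{-s}$ with $c_0>0$. So
\eqref{eq:R} holds for every $\Phi$ that is $C^{1,1}$ on the sphere, and the flat
response is
\begin{equation}\label{eq:riesz}
 c_0^p\,|\mathbb S^{k-1}|\,\Phi(A).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
Take $k=1$ and $\alpha=1-1/p$. The Hodge star identifies $Du$ with a closed
$(d-1)$-current, and the coefficients of flats with the matrices of rank one.
Integration by parts gives $[Du]\lesssim\|u\|_{\mathrm{BMO}}$. Sufficiency follows
from Theorem~\ref{thm:main} and \eqref{eq:riesz}. For $k=1$, the currents
$T_\eps$ in the proof of necessity are gradients of uniformly bounded maps in
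$C_c^\infty$. This gives the converse.
\end{proof}

The next statement is an integral counterpart of Alberti's rank-one theorem
\cite{Alberti}.

\begin{corollary}\label{cor:rough}
Suppose that $\Phi\ge0$ satisfies \eqref{eq:R} and vanishes on the potentials of
flats. Then \eqref{eq:main} holds for every compactly supported closed current
of finite mass. In particular, for $d,N\ge2$ and compactly supported
$u\in BV\cap L^\infty(\R^d;\R^N)$, the second singular value satisfies
\[
 \int_{\R^d}\sigma_2(D^{1/2}u)^2\dd x\le C\|u\|_\infty|Du|(\R^d).
\]
\end{corollary}

\begin{proof}
Mollify and use Fatou's lemma. For the last assertion take
$\Phi(Z)=|\Lambda^2Z|^2/|Z|^2$, which is comparable to $\sigma_2(Z)^2$.
\end{proof}

When there is no cancellation, the flat response still determines the integral
up to a bounded error.

\begin{corollary}
Assume \eqref{eq:R}. Let $\Psi:W\to\R$ be positively $p$-homogeneous and
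$C^{1,1}$ on the sphere, with $c_0^p|\mathbb S^{k-1}|\Psi(A)=\psi(A)$ for all flats
$P_A$. Then all closed $T\in C_c^\infty$ satisfy
\[
 \left|\int\Phi(K*T)\dd x-\int\Psi(I_\alpha T)\dd x\right|\le C\|T\|_1[T]^{p-1}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the kernel $(K,I_\alpha)$ and the function
$\Phi(u)-\Psi(v)$. Its flat response vanishes by \eqref{eq:riesz}.
\end{proof}

\section{Sharpness of the regularity assumption}\label{sec:sharp}

A graph of bounded area can carry ripples of slope $\eps$ at about $\eps^{-2}$
separated scales. This defeats the flat test as soon as one ripple contributes
$\eps^q$ with $q<2$.

\begin{proposition}\label{prop:sharp}
Assume \eqref{eq:exponents}, and let $1<q<2$ with $q\le p$. There exist a smooth
kernel $K$, homogeneous of degree $\alpha-d$, and a nonnegative, positively
$p$-homogeneous $\Phi\in C^{1,q-1}_{\mathrm{loc}}$, such that $\Phi$ vanishes on
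the potentials of all flats and \eqref{eq:main} fails. If $q=p$, then $\Phi$ can
be taken $C^\infty$ away from the origin.
\end{proposition}

\begin{proof}
\emph{Step 1: The kernel and the nonlinearity.}
We may assume $N=1$. Let $L_0=\R^m$ and $\xi_0=e_1\wedge\dots\wedge e_m$. Define
\[
 \mathfrak m(\zeta)=|\zeta|^{-\alpha-2}\bigl(1-\eta(|\zeta_\parallel|/|\zeta|)\bigr),
 \qquad K^\circ*T=\nabla^2\mathfrak m(D)(\xi_0\cdot T).
\]
The matrix kernel $K^\circ$ is smooth off the origin and homogeneous of degree
$\alpha-d$. It is the gradient of a vector kernel of degree $1-m-s$. For a flat
$P$ with direction $L$, integration along $L$ shows that the matrix $K^\circ*P$
annihilates $L$. So it has rank at most $k$. If $L$ is close to $L_0$, the symbol
vanishes on $L^\perp$. A dyadic decomposition of the symbol then gives
$K^\circ*P=0$.

Let $\Phi_q(Z)=|\Lambda^{k+1}Z|^2|Z|^{q-2k-2}$. If $q=p$, take $K=K^\circ$ and
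$\Phi=\Phi_q$. If $q<p$, take
\[
 K=(K^\circ,I_\alpha),\qquad\Phi(Z,v)=\Phi_q(Z)\bigl(|Z|^2+|v|^2\bigr)^{(p-q)/2}.
\]
In both cases $\Phi$ has the stated regularity and vanishes on the potentials of
flats.

\smallskip
\emph{Step 2: One ripple.}
Let $G_{\sigma,\eps}$ be the oriented graph of $\sigma\cdot x+\eps\cos x_1$ over
$\R^m$, in the direction $e_{m+1}$. On a compact set disjoint from $L_0$, the
field $K^\circ*G_{\sigma,\eps}$ depends smoothly on small $(\sigma,\eps)$. It
vanishes for $\eps=0$. Its $\eps$-derivative at $(0,0)$ is $\nabla^2f$, where
\[
 f(z)=\cos z_1\;f_0(z_\perp),\qquad
 \hat f_0(\zeta_\perp)=-i\zeta_{m+1}\,\mathfrak m(e_1+\zeta_\perp).
\]
The function $f_0$ is real, odd, nonzero and rapidly decreasing.

Regard $f$ as a function of the $k+1$ variables $(z_1,z_\perp)$. On the cylinder
$|z_1|\le\pi/2$, $|z_\perp|\le r$, with $r$ large, its maximum exceeds its
boundary values. Hence the image of $\nabla f$ contains a neighborhood of zero.
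By the area formula, $\nabla^2f$ has rank $k+1$ on a nonempty open set. We
conclude that there are $c_2>0$ and a closed ball $U\subset\R^d\setminus L_0$ of
diameter less than one such that
\begin{equation}\label{eq:ripple}
 \Phi(K*G_{\sigma,\eps})\gtrsim\eps^q\quad\text{on }U,
 \qquad|\sigma|\le c_2,\quad0<\eps\le c_2.
\end{equation}

\smallskip
\emph{Step 3: Many ripples.}
For $h\in C_c^\infty((0,1)^m)$ with $|h|<1$, let $T_h$ be the oriented boundary
of
\[
 \{(x,t):x\in(-1,2)^m,\ -1<t<h(x)\}\subset\R^{m+1}\subset\R^d.
\]
Its mass is $O(1+\|\nabla h\|_2)$, and $[T_h]\lesssim1$ by Stokes' theorem.
Suppose that \eqref{eq:main} holds. Mollification and Fatou's lemma then give
\begin{equation}\label{eq:assume}
 \mathcal J(h):=\int\Phi(K*T_h)\dd x\lesssim1+\|\nabla h\|_2.
\end{equation}

Fix an open cube $Q_0\Subset(0,1)^m$ and a cutoff $\varphi\in C_c^\infty((0,1)^m)$
with $0\le\varphi\le1$ and $\varphi=1$ near $\overline{Q_0}$. Put
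$h_\lambda=h+\eps\lambda^{-1}\varphi\cos(\lambda x_1)$. For large $\lambda$ we
have $|h_\lambda|<1$ and
$\|\nabla h_\lambda\|_2^2\le\|\nabla h\|_2^2+\eps^2$. Let $x$ range over the
points of $Q_0\cap2\pi\lambda^{-1}\Z^m$ where $|\nabla h(x)|<c_2$. As
$\lambda\to\infty$,
\[
 \lambda^{-s}(K*T_{h_\lambda})\bigl((x,h(x))+z/\lambda\bigr)
 -K*G_{\nabla h(x),\eps}(z)\longrightarrow0
\]
uniformly in these $x$ and in $z\in U$. Indeed, the rescaled graphs converge
locally in $C^1$, and their parts outside $B(0,r)$ contribute $O_h(r^{-s})$.

The balls $(x,h(x))+U/\lambda$ are disjoint and lie within $C/\lambda$ of
$\supp T_h$. By \eqref{eq:ripple}, each contributes at least $c\eps^q\lambda^{-m}$
to $\mathcal J(h_\lambda)$. Off $\supp T_h$ the potentials converge pointwise to
$K*T_h$. Fatou's lemma on the complement of the balls gives
\[
 \liminf_{\lambda\to\infty}\mathcal J(h_\lambda)\ge\mathcal J(h)
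 +c\,\eps^q\,\bigl|\{x\in Q_0:|\nabla h(x)|<c_2\}\bigr|.
\]

Start from $h=0$ and repeat this operation $\lfloor c_3\eps^{-2}\rfloor$ times,
where $c_3=c_2^2|Q_0|/2$. Throughout, $\|\nabla h\|_2^2\le c_3$. By Chebyshev's
inequality, the set in the last display has measure at least $|Q_0|/2$. The
final function therefore satisfies $\mathcal J(h)\gtrsim\eps^{q-2}$. This
contradicts \eqref{eq:assume} as $\eps\to0$.
\end{proof}

\section*{Declaration of AI use}
This manuscript, including its proofs, was produced by an AI model. It has not
been checked by a human referee.

\end{document}
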